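\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumerate}
\usepackage{tikz-cd}
\usepackage{geometry}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\OO}{\mathcal{O}}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\Exc}{Exc}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\mult}{mult}

\begin{document}

\title[Termination for Enriques pairs via multiplicities]{Termination of the MMP for Enriques pairs \\ via multiplicities}
\author{Claude}
\date{Autonomous unpublished manuscript}

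\begin{abstract}
We give a short proof of the theorem of Denisi, R\'ios Ortiz, Tsakanikas and Xie that every MMP for a log canonical pair on an Enriques manifold terminates, and that it ends on a $\Q$-factorial primitive Enriques variety with canonical singularities. From the multiplicities of the boundary on a smooth symplectic model we build a tuple of non-negative integers which decreases lexicographically at each step. The termination theorem of Lehn and Pacienza for irreducible holomorphic symplectic manifolds is not used; it follows from the same argument.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A compact K\"ahler manifold is called irreducible holomorphic symplectic (IHS) if it is simply connected and its holomorphic $2$-forms are the multiples of one symplectic form. The quotients of IHS manifolds by free actions of nontrivial finite groups are the Enriques manifolds \cite{OS11,BNWS11}. In dimension two these classes consist of the K3 surfaces and of the Enriques surfaces. Since the Minimal Model Program (MMP) creates singularities, it leads from them to the larger classes of primitive symplectic and primitive Enriques varieties (see Definitions \ref{dfn:PSV} and \ref{dfn:PEV}).

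Termination of flips for log canonical pairs on projective IHS manifolds is due to Matsushita and Zhang \cite[Theorem 4.1]{MZ13}. Lehn and Pacienza \cite[Theorem 1.2]{LP16} extended it to an arbitrary MMP, in which flips may follow divisorial contractions and hence take place on singular varieties. From their result Denisi, R\'ios Ortiz, Tsakanikas and Xie deduced the next theorem \cite[Theorem 1.2]{DROTX26}. The objective of this paper is to prove it in a simpler way.

\begin{thm}\label{thm:main}
Let $(Y,B_Y)$ be a log canonical pair, where $Y$ is an Enriques manifold and $B_Y$ is an effective $\R$-divisor. Then every $(K_Y+B_Y)$-MMP ends, after finitely many steps, with a minimal model $(Y',B_{Y'})$ of $(Y,B_Y)$. Moreover, $Y'$ is a $\Q$-factorial primitive Enriques variety with canonical singularities, and the $\R$-divisor $B_{Y'}$ is nef and effective.
\end{thm}

When $B_Y$ is big, termination is also a consequence of a recent general theorem of Hashizume \cite[Theorem 1.1]{Has26}. For arbitrary $B_Y$, the only earlier proof known to us is the one in \cite{DROTX26}. There the given MMP is lifted to an equivariant MMP on the universal covering of $Y$, and then to an ordinary MMP, to which \cite{LP16} applies. The proof in \cite{LP16} rests in turn on Shokurov's criterion \cite{Sho04}, which requires two properties of minimal log discrepancies. Their lower semicontinuity is derived from the work of Ein, Musta\c{t}\u{a} and Yasuda on jet schemes \cite{EMY03}. The ascending chain condition is derived from a finiteness theorem of Kawakita \cite{Kaw14}, after showing that the singular varieties in a sequence of flips are locally trivial deformations of each other.

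Our proof needs none of these results. Its strategy is as follows. Over each pair $(Y_i,B_i)$ of the given MMP we place a projective IHS manifold $M_i$, and we denote by $D_i$ the pullback of $B_i$ to $M_i$. For an integer $k$ and a real number $t$ we count the homologically independent $k$-dimensional subvarieties of the closed set
\[
\{x\in M_i \mid \mult_x D_i\geq t\}.
\]
The discrepancy formula for a single blow-up shows that these numbers, suitably ordered, decrease lexicographically at every step (Proposition \ref{prop:drop}). The Fujiki relation shows that only finitely many values of $t$ matter. Hence the MMP is finite.

Two substantial theorems are quoted in order to construct the manifolds $M_i$: the existence of minimal models over a birational base \cite{BCHM10} and Namikawa's theorem on the smoothness of terminalizations \cite{Nam06}. Both are also ingredients of the earlier proof, and the idea of using them for this purpose comes from \cite{MZ13,LP16}. As in \cite{DROTX26}, we start from the universal covering. Counting homology classes of cycles in order to stop a sequence of flips is a classical device; see the proof of \cite[Theorem 5-1-15]{KMM87} and \cite{Fuj04}. Proposition \ref{prop:drop} is modelled on Shokurov's proof of his criterion, in which such a count is made on loci defined by minimal log discrepancies. Our contribution is the observation that, on the models $M_i$, ordinary multiplicities can take their place. Semicontinuity and finiteness then become elementary.

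\medskip

\textbf{Organization of the paper}:
Section \ref{sec:prelim} collects standard facts about valuations, cycles and the MMP. In Section \ref{sec:loci} we define the invariant and prove that it drops. The manifolds $M_i$ are constructed in Section \ref{sec:symplectic}, and Theorem \ref{thm:main} is proved in Section \ref{sec:Enriques}.

\section{Preliminaries}\label{sec:prelim}

The ground field is $\C$. Varieties are irreducible, and subvarieties are irreducible and closed. For pairs and the MMP we follow \cite{KM98,Fuj17}. A birational map $V\dashrightarrow V'$ of normal projective varieties is a \emph{birational contraction} if every prime divisor on $V'$ is the strict transform of one on $V$.

\subsection{Valuations and multiplicities}

A \emph{divisorial valuation} on a normal variety $V$ is a valuation $v=\ord_E$ of $\C(V)$, where $E$ is a prime divisor over $V$. For an $\R$-Cartier divisor $D$ on $V$ we write $v(D)$ for the coefficient of $E$ in the pullback of $D$. If $K_V$ is $\Q$-Cartier, we write $A_V(v)=1+a(E,V)$ for the log discrepancy. Thus $(V,D)$ is log canonical if and only if $v(D)\leq A_V(v)$ for all $v$.

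\begin{rem}\label{rem:crepant}
If a rational $m$-canonical form $\omega$ generates $\OO_V(mK_V)$, then $A_V(\ord_E)=1+\frac1m\ord_E(\omega)$. This has two consequences.
\begin{enumerate}[(i)]
\item If $K_V\sim_\Q0$ and $V\dashrightarrow V'$ is a birational contraction, then $K_{V'}\sim_\Q0$ and $A_V=A_{V'}$, because $\omega$ also generates $\OO_{V'}(mK_{V'})$. In particular, if $V$ has canonical singularities, then so does $V'$.
\item If $M$ and $M'$ are birational smooth projective varieties with trivial canonical bundle, then $A_M=A_{M'}$, because they have the same regular forms of top degree.
\end{enumerate}
\end{rem}

Let $M$ be a smooth variety and let $V\subsetneq M$ be a subvariety. The order of vanishing along $V$ is a divisorial valuation $\mult_V$, obtained by blowing up $V$. If $D$ is an effective $\R$-divisor on $M$, then the function $x\mapsto\mult_xD$ is upper semicontinuous in the Zariski topology, and $\mult_VD$ is its value at a general point of $V$.

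\begin{lem}\label{lem:blowup}
Let $v$ be a divisorial valuation with center $V$ on a smooth variety $M$. Then $A_M(v)\geq\codim_MV$, and equality holds if and only if $v=\mult_V$.
\end{lem}

\begin{proof}
Set $c\coloneqq\codim_MV$. After shrinking $M$ we may assume that $V$ is smooth. Let $M'\to M$ be the blow-up along $V$ and let $E\subset M'$ be the preimage of $V$. Then
\[
A_M(v)=A_{M'}(v)+(c-1)\,v(E).
\]
The center of $v$ on $M'$ lies in $E$, so $v(E)\geq1$. As $M'$ is smooth, we have $A_{M'}(v)\geq1$, with equality exactly when this center is a divisor, that is, when $v=\ord_E=\mult_V$.
\end{proof}

\subsection{Algebraic cycles}

For a quasi-projective algebraic set $L$ and an integer $k\geq0$, we denote by $r_k(L)\in\Z_{\geq0}$ the dimension of the subspace of the Borel--Moore homology group $H^{\mathrm{BM}}_{2k}(L,\Q)$ spanned by the classes of $k$-dimensional subvarieties; see \cite[Section 19.1]{Ful98}. We set $\dim\emptyset\coloneqq-1$.

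\begin{lem}\label{lem:cycles}
Let $L$ be a projective algebraic set and let $F\subseteq L$ be closed. Then $r_k(L\setminus F)\leq r_k(L)$, and equality holds if and only if $\dim F<k$.
\end{lem}

\begin{proof}
Consider the exact sequence
\[
H^{\mathrm{BM}}_{2k}(F,\Q)\longrightarrow H^{\mathrm{BM}}_{2k}(L,\Q)\longrightarrow H^{\mathrm{BM}}_{2k}(L\setminus F,\Q).
\]
The second map is surjective on the subspaces spanned by subvarieties, since we can take closures. If $\dim F<k$, then it is injective, as the first group vanishes. If $\dim F\geq k$, then its kernel contains the class of a $k$-dimensional subvariety of $F$, which is nonzero because it has positive degree.
\end{proof}

\subsection{Steps of the MMP}\label{subsec:step}

Let $(Y,B)$ be a projective log canonical pair such that $Y$ is $\Q$-factorial, has canonical singularities and satisfies $K_Y\sim_\Q0$. Suppose that $K_Y+B$ is not nef, and let $\theta\colon Y\to Z$ be the contraction of a $(K_Y+B)$-negative extremal ray. The contracted curves lie in $\Supp B$, so $\theta$ is birational. We obtain an MMP step
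\begin{equation}\label{eq:step}
\begin{tikzcd}[row sep=small]
(Y,B) \arrow[rr,dashed] \arrow[dr,"\theta" swap] && (Y^+,B^+) \arrow[dl,"\theta^+"] \\
& Z
\end{tikzcd}
\end{equation}
in which $B^+$ is the pushforward of $B$. Either $\theta$ is divisorial and $\theta^+$ is the identity, or $\theta$ is small and $\theta^+$ is its flip, which exists by \cite[Corollary 1.4.1]{BCHM10} applied to the klt pair $(Y,\frac12B)$. The Picard number drops in the first case and is preserved in the second. The pair $(Y^+,B^+)$ is again $\Q$-factorial and log canonical, so by Remark \ref{rem:crepant}(i) it satisfies all our assumptions on $(Y,B)$.

The nonempty closed set $S\coloneqq\theta(\Exc\theta)\subset Z$ has the following properties.
\begin{enumerate}[(a)]
\item The morphisms $\theta$ and $\theta^+$ are isomorphisms over $Z\setminus S$, and $(\theta^+)^{-1}(S)$ has codimension at least two in $Y^+$.
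\item If the step is a flip, then $\dim S<\dim\Exc\theta\leq\dim Y-2$.
\item Every divisorial valuation $w$ satisfies $w(B^+)\leq w(B)$, and the inequality is strict if the center of $w$ on $Z$ lies in $S$.
\end{enumerate}
Since $A_Y=A_{Y^+}$, property (c) is the usual monotonicity of discrepancies; see \cite[Lemma 3.38]{KM98} and \cite[Lemma 2.3.27]{Fuj17}.

We also need the following special case of \cite[Corollary 1.4.2]{BCHM10}.

\begin{thm}\label{thm:BCHM}
Let $W\to T$ be a birational morphism from a smooth projective variety to a normal projective variety. Then some $K_W$-MMP over $T$ ends with a projective $\Q$-factorial terminal variety whose canonical divisor is nef over $T$.
\end{thm}

\section{Multiplicity loci and birational maps}\label{sec:loci}

We order the pairs $(k,t)\in\Z_{\geq0}\times\R_{\geq0}$ lexicographically: $(k,t)<(k',t')$ if $k<k'$, or if $k=k'$ and $t<t'$.

\begin{dfn}
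Let $D$ be an effective $\R$-divisor on a smooth projective variety $M$. The \emph{$D$-type} of a subvariety $V\subsetneq M$ is the pair $(\dim V,\mult_VD)$. For any pair $(k,t)$ we set
\[
\delta_{k,t}(D)\coloneqq r_k\big(\{x\in M\mid\mult_xD\geq t\}\big).
\]
\end{dfn}

\begin{prop}\label{prop:drop}
Let $M$ and $M^+$ be smooth projective varieties with trivial canonical bundle which share a dense open subset $U\neq M$. Let $D$ and $D^+$ be effective $\R$-divisors on $M$ and $M^+$, respectively, which agree on $U$. Assume that
\[
v(D^+)<v(D)
\]
for every divisorial valuation $v$ whose center on $M$ lies in $F\coloneqq M\setminus U$. If $(d,m)$ is the largest $D$-type of an irreducible component of $F$, then
\[
\delta_{k,t}(D^+)\leq\delta_{k,t}(D)\quad\text{for all }(k,t)\geq(d,m),
\]
and the inequality is strict for $(k,t)=(d,m)$.
\end{prop}

\begin{proof}
Every subvariety of $F$ has $D$-type at most $(d,m)$, since it either is a component of $F$ or has dimension less than $d$.

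We claim that every subvariety $V^+$ of $F^+\coloneqq M^+\setminus U$ has $D^+$-type strictly less than $(d,m)$. Set $v\coloneqq\mult_{V^+}$ and let $V$ be the center of $v$ on $M$. Since $v$ has no center on $U$, we have $V\subseteq F$. Lemma \ref{lem:blowup} and Remark \ref{rem:crepant}(ii) give
\[
\codim_MV\leq A_M(v)=A_{M^+}(v)=\codim_{M^+}V^+.
\]
If the inequality is strict, then $\dim V^+<\dim V$. Otherwise $\dim V^+=\dim V$ and $v=\mult_V$ by Lemma \ref{lem:blowup}, whence
\[
\mult_{V^+}D^+=v(D^+)<v(D)=\mult_VD.
\]
In both cases the $D^+$-type of $V^+$ is less than the $D$-type of $V$, which proves the claim.

Now fix $(k,t)\geq(d,m)$. Let $L\subseteq M$ and $L^+\subseteq M^+$ be the loci where $D$ and $D^+$, respectively, have multiplicity at least $t$. By the claim we have $\dim(L^+\cap F^+)<k$, so Lemma \ref{lem:cycles} yields
\[
r_k(L^+)=r_k(L^+\cap U)=r_k(L\cap U)\leq r_k(L).
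\]
If $(k,t)=(d,m)$, then $L$ contains a $k$-dimensional component of $F$, and the last inequality is strict by the same lemma.
\end{proof}

\section{Symplectic varieties}\label{sec:symplectic}

\subsection{Definitions and basic properties}

\begin{dfn}\label{dfn:PSV}
A normal projective variety $V$ is \emph{symplectic} if $V_{\mathrm{reg}}$ carries a closed non-degenerate $2$-form $\sigma$ which extends to a regular form on every resolution of $V$. It is \emph{primitive symplectic} if in addition $H^1(V,\OO_V)=0$ and $H^0(V_{\mathrm{reg}},\Omega^2)=\C\sigma$.
\end{dfn}

The next result is due to Namikawa \cite[Corollary 1]{Nam06}.

\begin{thm}\label{thm:Namikawa}
Let $M\to V$ and $M^+\to V$ be crepant projective birational morphisms onto a projective symplectic variety. If $M$ is smooth and $M^+$ is $\Q$-factorial and terminal, then $M^+$ is smooth.
\end{thm}

The following two lemmas are well known. The second one is a weak form of the semismallness of symplectic resolutions \cite{Kal06}.

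\begin{lem}\label{lem:PSV}
If $M\dashrightarrow V$ is a birational contraction from a projective IHS manifold with symplectic form $\sigma$, then $V$ is primitive symplectic with symplectic form $\sigma$.
\end{lem}

\begin{proof}
As a rational form on $V$, the form $\sigma$ is closed, and it is regular and non-degenerate in codimension one, hence on all of $V_{\mathrm{reg}}$. Any resolution $W$ of $V$ is birational to $M$, so $H^1(W,\OO_W)=0$ and $H^0(W,\Omega_W^2)=\C\sigma$. By Remark \ref{rem:crepant}(i) the singularities of $V$ are canonical. Therefore they are rational \cite[Theorem 5.22]{KM98}, and every regular form on $V_{\mathrm{reg}}$ extends to $W$ \cite[Theorem 1.4]{GKKP11}. The assertion follows.
\end{proof}

Recall from \cite[Section 23]{GHJ03} that the Beauville--Bogomolov--Fujiki form $q$ of a projective IHS manifold $M$ of dimension $2n$ has signature $(1,\rho(M)-1)$ on $N^1(M)_\R$, is positive on ample classes, and satisfies the \emph{Fujiki relation} $\alpha^{2n}=c\,q(\alpha)^n$ for a constant $c>0$.

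\begin{lem}\label{lem:semismall}
Let $h\colon M\to Z$ be a generically finite morphism from a projective IHS manifold of dimension $2n$ onto a projective variety. Then $\dim h(P)\geq2n-2$ for every prime divisor $P$ on $M$.
\end{lem}

\begin{proof}
Let $H$ be the pullback of an ample divisor on $Z$. It is nef and $H^{2n}>0$, so $q(H)>0$. If $\dim h(P)<2n-2$, then the cycle class $H^{2n-2}\cdot P$ vanishes, and thus
\[
c\,q(H+tP)^n=(H+tP)^{2n}=c\,q(H)^n+O(t^3)\quad\text{as }t\to0.
\]
Taking $n$-th roots, we obtain $q(H,P)=q(P)=0$. As $q$ is negative definite on $H^\perp$, this forces $P\equiv0$, which is absurd.
\end{proof}

\subsection{Smooth models over an MMP step}

\begin{prop}\label{prop:models}
Consider an MMP step as in \eqref{eq:step}. Let $f\colon M\to Y$ be a generically finite surjective morphism from a projective IHS manifold, and let $U\subset M$ be the preimage of $Z\setminus S$. Then there exist a projective IHS manifold $M^+$ and a generically finite surjective morphism $f^+\colon M^+\to Y^+$ such that the preimage of $Z\setminus S$ in $M^+$ is isomorphic to $U$ over $Z$.
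\end{prop}

\begin{proof}
Let $\sigma$ be the symplectic form of $M$ and set $2n\coloneqq\dim M$. The rational map $M\dashrightarrow Y^+$ is defined on $U$. Resolve it by a projective birational morphism $W\to M$ from a smooth variety which is an isomorphism over $U$, and let $W\to T\to Y^+$ be the Stein factorization. The divisor $E\sim K_W$ of the form $\sigma^n$ on $W$ is effective and lies over $S$. Hence it is exceptional over $T$, by property (a) of Subsection \ref{subsec:step}.

Let $W\dashrightarrow M^+$ be a $K_W$-MMP over $T$ as in Theorem \ref{thm:BCHM}, and let $f^+$ be the composite $M^+\to T\to Y^+$. At each step the contracted curves lie in the pushforward of $E$, and therefore over $S$. Thus the preimage of $Z\setminus S$ remains equal to $U$. The pushforward of $E$ to $M^+$ is effective, and it is exceptional and nef over $T$, so it vanishes by the Negativity lemma \cite[Lemma 3.39]{KM98}. In other words, $\sigma^n$ generates $\OO_{M^+}(K_{M^+})$.

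Let $V$ be the normalization of $Z$ in $\C(M)$. The induced morphisms $M\to V$ and $M^+\to V$ are birational, and they are crepant by Remark \ref{rem:crepant}(i). The variety $V$ is symplectic by Lemma \ref{lem:PSV}, so $M^+$ is smooth by Theorem \ref{thm:Namikawa}. Being birational to $M$, it is simply connected and $H^0(M^+,\Omega^2_{M^+})=\C\sigma$. Since $\sigma^n$ vanishes nowhere on $M^+$, it is an IHS manifold.
\end{proof}

\section{Enriques varieties}\label{sec:Enriques}

\subsection{Definitions and basic properties}

An \emph{Enriques manifold} is a quotient $Y=X/G$ of an IHS manifold $X$ by a free action of a nontrivial finite group $G$. Both $X$ and $Y$ are projective \cite[Corollary 2.7]{OS11}, and $K_Y\sim_\Q0$ because $X\to Y$ is \'etale. The singular version of this notion was introduced in \cite{DROTX26}.

\begin{dfn}\label{dfn:PEV}
A variety is \emph{primitive Enriques} if it has the form $V/G$, where $(V,\sigma)$ is a primitive symplectic variety and $G\subseteq\Aut(V)$ is a nontrivial finite group which acts freely in codimension one and \emph{non-symplectically}, that is, $g^*\sigma\neq\sigma$ for all $g\neq1$ in $G$.
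\end{dfn}

\begin{lem}\label{lem:PEV}
If $Y\dashrightarrow Y'$ is a birational contraction from an Enriques manifold, then $Y'$ is a primitive Enriques variety.
\end{lem}

\begin{proof}
Write $Y=X/G$ as above, let $\sigma$ be the symplectic form of $X$, and set $2n\coloneqq\dim X$. The algebra $H^*(X,\OO_X)$ is generated by $\bar\sigma$, so an automorphism of $X$ which preserves $\sigma$ has holomorphic Lefschetz number $n+1$, and hence a fixed point. Thus $G$ acts non-symplectically, as observed in \cite{OS11,BNWS11}.

Let $X'$ be the normalization of $Y'$ in $\C(X)$. Then $G$ acts on $X'$ with quotient $Y'$. The map $Y'\dashrightarrow Y$ is an open immersion outside a closed subset of codimension at least two, and over the complement of this subset the $G$-varieties $X'$ and $X$ coincide. Therefore $G$ acts freely in codimension one on $X'$, and $X\dashrightarrow X'$ is a birational contraction. By Lemma \ref{lem:PSV}, $X'$ is primitive symplectic with symplectic form $\sigma$.
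\end{proof}

\subsection{MMP for Enriques pairs}

\begin{proof}[\textbf{Proof of Theorem \ref{thm:main}}]
Let $X\to Y$ be the universal covering and set $2n\coloneqq\dim Y$. Consider any $(K_Y+B_Y)$-MMP
\[
(Y,B_Y)=(Y_1,B_1)\dashrightarrow(Y_2,B_2)\dashrightarrow(Y_3,B_3)\dashrightarrow\cdots.
\]
Subsection \ref{subsec:step} applies to each of its steps. We write $S_i\subset Z_i$ for the sets $S\subset Z$ of the $i$-th step, and (a)--(c) refer to the properties listed there.

\medskip

\emph{Step 1}: We pass to smooth models.

Starting from $M_1\coloneqq X$, Proposition \ref{prop:models} yields projective IHS manifolds $M_i$ with function field $\C(X)$ and a commutative diagram
\[
\begin{tikzcd}
M_1 \arrow[r,dashed] \arrow[d,"f_1"] & M_2 \arrow[r,dashed] \arrow[d,"f_2"] & M_3 \arrow[r,dashed] \arrow[d,"f_3"] & \cdots \\
Y_1 \arrow[r,dashed] & Y_2 \arrow[r,dashed] & Y_3 \arrow[r,dashed] & \cdots
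\end{tikzcd}
\]
such that $Z_i\setminus S_i$ has the same preimage $U_i$ in $M_i$ and in $M_{i+1}$. Note that $U_i\neq M_i$, since $S_i\neq\emptyset$. Set $D_i\coloneqq f_i^*B_i\geq0$. By (a), the divisors $D_i$ and $D_{i+1}$ agree on $U_i$.

As $\C(X)$ is finite over $\C(Y)$, a divisorial valuation $v$ of $\C(X)$ restricts to a positive multiple $e\,w$ of a divisorial valuation $w$ of $\C(Y)$, and $v(D_i)=e\,w(B_i)$ for all $i$. Hence (c) gives
\begin{equation}\label{eq:monotone}
v(D_{i+1})\leq v(D_i),
\end{equation}
with strict inequality if the center of $v$ on $M_i$ lies in $M_i\setminus U_i$. Thus $(M_i,D_i)$ and $(M_{i+1},D_{i+1})$ satisfy the hypotheses of Proposition \ref{prop:drop}.

\medskip

\emph{Step 2}: We show that the set
\[
\Gamma\coloneqq\{\mult_VD_i\mid i\geq1,\ V\subsetneq M_i\text{ a subvariety}\}
\]
is finite.

If the $i$-th step is a flip, then $\dim S_i\leq2n-3$ by (b). By Lemma \ref{lem:semismall}, applied to $M_{i+1}\to Z_i$, every prime divisor on $M_{i+1}$ then meets $U_i$, so every coefficient of $D_{i+1}$ is a coefficient of $D_i$. Only finitely many steps are divisorial. Hence the nonzero coefficients of all the $D_i$ form a finite set of positive numbers, and the elements of $\Gamma$ are linear combinations of them with non-negative integer coefficients. It remains to bound $\Gamma$. The pair $(M_1,D_1)$ is log canonical because $f_1$ is \'etale. For $v=\mult_V$, it follows from \eqref{eq:monotone}, Remark \ref{rem:crepant}(ii) and Lemma \ref{lem:blowup} that
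\[
\mult_VD_i\leq v(D_1)\leq A_{M_1}(v)=A_{M_i}(v)=\codim_{M_i}V\leq2n.
\]

\medskip

\emph{Step 3}: We conclude.

List the elements $(k,t)$ of the finite set $\{0,\dots,2n-1\}\times\Gamma$ in decreasing order, let $N$ be their number, and let $\delta(D_i)\in\Z_{\geq0}^N$ be the corresponding list of the integers $\delta_{k,t}(D_i)$. By Proposition \ref{prop:drop}, in passing from $\delta(D_i)$ to $\delta(D_{i+1})$ one entry decreases and no earlier entry increases. Thus
\[
\delta(D_1)>\delta(D_2)>\delta(D_3)>\cdots
\]
in the lexicographic order on $\Z_{\geq0}^N$. This is a well-ordering, so the MMP terminates.

No contraction of fiber type can occur, so the last pair $(Y',B_{Y'})$ is a minimal model of $(Y,B_Y)$. By Subsection \ref{subsec:step}, the variety $Y'$ is $\Q$-factorial with canonical singularities and $K_{Y'}\sim_\Q0$. In particular, the effective divisor $B_{Y'}\equiv K_{Y'}+B_{Y'}$ is nef. Finally, $Y\dashrightarrow Y'$ is a birational contraction, so $Y'$ is a primitive Enriques variety by Lemma \ref{lem:PEV}.
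\end{proof}

\begin{rem}
The same proof applies when $Y=X$ is a projective IHS manifold, with Lemma \ref{lem:PSV} in place of Lemma \ref{lem:PEV}. This recovers the termination theorem of Lehn and Pacienza \cite[Theorem 1.2]{LP16}.
\end{rem}

\begin{thebibliography}{DROTX26}

\bibitem[BCHM10]{BCHM10}
C.~Birkar, P.~Cascini, C.~D. Hacon and J.~McKernan, \emph{Existence of minimal models for varieties of log general type}, J. Amer. Math. Soc. \textbf{23} (2010), 405--468.

\bibitem[BNWS11]{BNWS11}
S.~Boissi\`ere, M.~Nieper-Wi{\ss}kirchen and A.~Sarti, \emph{Higher dimensional Enriques varieties and automorphisms of generalized Kummer varieties}, J. Math. Pures Appl. \textbf{95} (2011), 553--563.

\bibitem[DROTX26]{DROTX26}
F.~A. Denisi, \'A.~D. R\'ios Ortiz, N.~Tsakanikas and Z.~Xie, \emph{MMP for Enriques pairs and singular Enriques varieties}, J. \'Ec. polytech. Math. \textbf{13} (2026), 629--686.

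\bibitem[EMY03]{EMY03}
L.~Ein, M.~Musta\c{t}\u{a} and T.~Yasuda, \emph{Jet schemes, log discrepancies and inversion of adjunction}, Invent. Math. \textbf{153} (2003), 519--535.

\bibitem[Fuj04]{Fuj04}
O.~Fujino, \emph{Termination of 4-fold canonical flips}, Publ. Res. Inst. Math. Sci. \textbf{40} (2004), 231--237.

\bibitem[Fuj17]{Fuj17}
O.~Fujino, \emph{Foundations of the minimal model program}, MSJ Memoirs, vol.~35, Mathematical Society of Japan, 2017.

\bibitem[Ful98]{Ful98}
W.~Fulton, \emph{Intersection theory}, second ed., Springer, 1998.

\bibitem[GHJ03]{GHJ03}
M.~Gross, D.~Huybrechts and D.~Joyce, \emph{Calabi--Yau manifolds and related geometries}, Universitext, Springer, 2003.

\bibitem[GKKP11]{GKKP11}
D.~Greb, S.~Kebekus, S.~J. Kov\'acs and T.~Peternell, \emph{Differential forms on log canonical spaces}, Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{114} (2011), 87--169.

\bibitem[Has26]{Has26}
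K.~Hashizume, \emph{Full termination of MMP for klt pairs with big boundaries}, arXiv:2609.33679 (2026).

\bibitem[Kal06]{Kal06}
D.~Kaledin, \emph{Symplectic singularities from the Poisson point of view}, J. Reine Angew. Math. \textbf{600} (2006), 135--156.

\bibitem[Kaw14]{Kaw14}
M.~Kawakita, \emph{Discreteness of log discrepancies over log canonical triples on a fixed pair}, J. Algebraic Geom. \textbf{23} (2014), 765--774.

\bibitem[KM98]{KM98}
J.~Koll\'ar and S.~Mori, \emph{Birational geometry of algebraic varieties}, Cambridge Tracts in Mathematics, vol.~134, Cambridge University Press, 1998.

\bibitem[KMM87]{KMM87}
Y.~Kawamata, K.~Matsuda and K.~Matsuki, \emph{Introduction to the minimal model problem}, Algebraic geometry, Sendai, 1985, Adv. Stud. Pure Math., vol.~10, North-Holland, 1987, pp.~283--360.

\bibitem[LP16]{LP16}
C.~Lehn and G.~Pacienza, \emph{Deformations of singular symplectic varieties and termination of the log minimal model program}, Algebr. Geom. \textbf{3} (2016), 392--406; see also arXiv:1405.5649.

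\bibitem[MZ13]{MZ13}
D.~Matsushita and D.-Q. Zhang, \emph{Zariski F-decomposition and Lagrangian fibration on hyperk\"ahler manifolds}, Math. Res. Lett. \textbf{20} (2013), 951--959.

\bibitem[Nam06]{Nam06}
Y.~Namikawa, \emph{On deformations of $\Q$-factorial symplectic varieties}, J. Reine Angew. Math. \textbf{599} (2006), 97--110.

\bibitem[OS11]{OS11}
K.~Oguiso and S.~Schr\"oer, \emph{Enriques manifolds}, J. Reine Angew. Math. \textbf{661} (2011), 215--235.

\bibitem[Sho04]{Sho04}
V.~V. Shokurov, \emph{Letters of a bi-rationalist. V. Minimal log discrepancies and termination of log flips}, Proc. Steklov Inst. Math. \textbf{246} (2004), 315--336.

\end{thebibliography}

\end{document}
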